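\documentclass[12pt]{iopart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\pf}{\par\noindent{\it Proof.\/} }
\newcommand{\eop}{\hfill$\square$\par\medskip}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title{Exact results on spin-chirality recoupling and decoupling in vector spin glasses with random anisotropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Spin and chiral orderings of short-range {\it XY\/} and Heisenberg spin glasses with a continuously distributed random anisotropy are studied by means of rigorous correlation inequalities. The inequalities hold in any dimension, at any positive temperature and for arbitrarily weak exchange anisotropy. In zero field, the glass correlations of the spin and of the scalar chirality agree up to logarithmic factors, so that they share the transition temperature, the correlation length and the anomalous dimension. For generic anisotropy, the vector chirality is tied in the same way to the bond energy and to the spin quadrupole, and in any nonzero uniform field it cannot order without the spin. Finally, a three-dimensional {\it XY\/} model with pair interactions is constructed whose vector-chiral phase, with exponentially decaying spin correlations, is proved to survive the random anisotropy in zero field.
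\end{abstract}

\section{Introduction}

Frustration in a vector spin glass (SG) produces spin structures with a handedness \cite{Villain}. It is measured by the scalar chirality $\chi=\vec S_0\cdot(\vec S_1\times\vec S_2)$ for noncoplanar structures, and by the vector chirality $\kappa_{ij}=(\vec S_i\times\vec S_j)^z$ for coplanar ones. The former is odd under time reversal and the latter is even. Whether isotropic models have a chiral-glass (CG) transition above the SG transition, the ``spin-chirality decoupling'' \cite{K92,K10}, is still debated for both Heisenberg \cite{Viet,Fernandez} and {\it XY\/} spins \cite{Pixley,Obuchi}.

Real materials always contain some random anisotropy. For Heisenberg spins it is expected to ``recouple'' the spin to the chirality \cite{K92}. Kawamura \cite{K11} argued from symmetry that {\it XY\/}-like magnets escape this recoupling in zero field, the vector-CG transition surviving as a pure replica-symmetry-breaking (RSB) transition. Neither expectation was derived from the Hamiltonian. Symmetry allows two observables to mix, but it gives no lower bound on the mixing.

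Simulations have not closed this gap. For a Heisenberg SG with weak, uniformly distributed anisotropy, Martin-Mayor and Perez-Gaviro \cite{MP} found an apparently nondivergent CG susceptibility. Their largest sizes gave $2-\eta_{CG}=0.030(5)$ against $2-\eta_{SG}=2.639(55)$. They also found an apparent $T_{CG}>T_{SG}$, which they suspected to be a finite-size effect. With strong bimodal anisotropy, Baity-Jesi {\it et al\/} \cite{BJ} obtained data compatible with a single transition and attributed the discrepancy to scaling corrections, although their effective $\eta_{CG}$ was still far from $\eta_{SG}$ on $64^3$ lattices. Numerical evidence of recoupling in a field was given in \cite{Imagawa}.

The aim of this paper is to decide by proof when the recoupling must occur. The results are as follows.

\medskip\noindent
(i) In zero field the scalar chirality is always recoupled, and $\chi_{CG}/\chi_{SG}$ is bounded above and below by powers of the logarithm of the volume (Theorem 1, Corollary 1). The model of \cite{MP} is covered.

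\noindent
(ii) In zero field the vector chirality is coupled to the bond energy and to the quadrupole (Theorem 2).

\noindent
(iii) In any uniform field, the connected correlations of both chiralities are bounded by those of the spin (Theorem 3).

\noindent
(iv) In the remaining case, the vector chirality in zero field, decoupling from the spin can indeed survive the anisotropy (Theorem 4).
\medskip

The closest rigorous work known to us concerns Ising spins. Newman and Stein \cite{NS} differentiate with respect to couplings to pass from the equality of low-order correlations in two states to that of higher ones. Pei \cite{Pei} relates multi-spin overlaps to the site overlap by local changes of the couplings. Overlap equivalence \cite{PR} and synchronization \cite{Panchenko} are related mean-field ideas. We also vary local couplings. For vector spins this only raises the degree of an observable, and an additional mechanism is needed to descend from the chirality to the spin.

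\section{Model and symmetries}

We take unit spins with $n=2$ or $3$ components on an infinite, connected, periodic lattice of finite coordination number, with
\begin{eqnarray}
{\cal H}&=&-\sum_{\langle ij\rangle}J_{ij}\vec S_i\cdot\vec S_j+D\sum_i(S_i^z)^2-\vec h\cdot\sum_i\vec S_i\nonumber\\
&&-\sum_{\langle ij\rangle}\vec S_i\cdot A_{ij}\vec S_j-\sum_i\vec S_i\cdot B_i\vec S_i .\label{H}
\end{eqnarray}
Here $D$ is a uniaxial anisotropy, absent for $n=2$. The matrices $A_{ij}$ and $B_i$ are random anisotropies of exchange and single-ion type, $B_i$ being symmetric. The random couplings are independent, with periodic laws, and each is bounded or Gaussian. A coupling is called {\it smooth\/} if it is Gaussian or uniform with nonzero width, however small. We distinguish three cases.

\medskip\noindent
(I) {\it Generic anisotropy.\/} All $n^2$ entries of $A_{ij}$ are independent and smooth. Either the entries $B_i^{\mu\nu}$ $(\mu\le\nu)$ are so too, or $B_i=0$ and $D=0$.

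\noindent
(II) {\it Symmetric anisotropy.\/} $A_{ij}$ is symmetric, with independent smooth entries for $\mu\le\nu$.

\noindent
(III) {\it Single-ion or Dzyaloshinskii--Moriya anisotropy.\/} $J_{ij}$ is smooth. Either $B_i$ has independent smooth entries for $\mu\le\nu$, or $n=3$ and $A_{ij}$ is antisymmetric with three independent smooth entries.
\medskip

In (I) and (II) the exchange may be, for example, of $\pm J$ type. We work in a finite box with free, periodic or fixed nonrandom boundary conditions, at $\beta=1/T\in(0,\infty)$. Thermal and disorder averages are $\av{\cdots}$ and $[\cdots]$, and $\av{F;G}=\av{FG}-\av F\av G$. Constants $C,c,p>0$ may change from line to line. They never depend on the box or on the boundary condition, and they are uniform on compact intervals of $T>0$.

A {\it polynomial\/} is a polynomial function of finitely many unit spins with nonrandom coefficients. It is {\it even\/} or {\it odd\/} according to its behavior under time reversal. A nonzero polynomial is nonzero almost everywhere, by analyticity. Write
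\[
{\cal H}={\cal H}_e-\vec h\cdot\sum_i\vec S_i,\qquad {\cal H}_e=-\sum_m g_ma_m ,
\]
with couplings $g_m$ and even polynomials $a_m$. Let ${\cal V}$ be the linear span of $1$ and the $a_m$ with smooth $g_m$, and ${\cal A}$ the algebra generated by ${\cal V}$. Let ${\cal E}$ be the algebra of all even polynomials. Put $X_{ij}=\vec S_i\vec S_j^{\,T}$, $Q_i=X_{ii}$ and $t_{ij}=\vec S_i\cdot\vec S_j$. Since $X_{ij}X_{jk}=X_{ik}$, the entries of $X_{ij}$ on bonds generate ${\cal E}$.

We use two exact identities. Let $L=S_i^\mu\partial/\partial S_i^\nu-S_i^\nu\partial/\partial S_i^\mu$ denote any generator of rotations of a {\it single\/} spin. If $G$ does not involve that spin or the couplings, then
\begin{eqnarray}
\beta^{-1}\partial\av{PG}/\partial g_m=\av{a_mPG}-\av{a_m}\av{PG},\label{der}\\
\av{(LP)G}=\beta\av{P(L{\cal H})G}.\label{SD}
\end{eqnarray}
The second is integration by parts on the sphere.

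Losses will be measured by
\begin{equation}
\Phi_p(x)=\inf_{k=1,2,\dots}(k^px+e^{-k})\ \le\ 2x(1+|\ln x|)^p .\label{Phi}
\end{equation}
This function is continuous, increasing and concave, with $\Phi_p(0)=0$ and $\Phi_p(x)\ge x$. Using $2k$ in the inner infimum gives $\Phi_p(C\Phi_q(x))\le C'\Phi_{p+q}(x)$, so bounds of this form can be composed.

\begin{lemma}
(a) Let $Y=1+\sum|g_m|$, summed over a fixed finite set. If $|f|\le C$ and $s>0$, then $[Y^sf^2]\le C'\Phi_s([f^2])$.

\noindent(b) Let $f=\av{PG}$ or $\av{P;G}$, with $P$ a fixed polynomial and $G$ any function of the spins with $|G|\le1$. For a smooth coupling $g$, $[(\partial f/\partial g)^2]\le C\Phi_6([f^2])$.
\end{lemma}

\pf (a) The event $Y\le k$ contributes at most $k^s[f^2]$, and its complement at most $Ce^{-k}$.

(b) Fix the other couplings and let $a$ be the term multiplying $g$. For complex $z$,
\[
\av O_{g+z}=\av{Oe^{\beta za}}_g/\av{e^{\beta za}}_g .
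\]
For $|z|\le r=1/(3\beta\|a\|_\infty)$ we have $|e^{\beta za}-1|<0.4$. Hence $f$ is analytic and uniformly bounded in the disc of radius $r$ about any real point.

On an interval $I$ of length $\ell\le r/2$, let $f_k$ be the Taylor polynomial of degree $k$ about the midpoint. Cauchy's estimates give $|f-f_k|+|f'-f_k'|\le Ck4^{-k}\le Ce^{-k}$. Markov's inequality in $L^2$, which follows by expansion in Legendre polynomials, reads $\int_I(f_k')^2\le Ck^4\ell^{-2}\int_If_k^2$. Therefore
\begin{equation}
\int_I(f')^2\le Ck^4\ell^{-2}\Big(\int_If^2+\ell e^{-2k}\Big).\label{markov}
\end{equation}
For a uniform law, tile the support by intervals of fixed length. For a Gaussian law, tile the range of $2k$ standard deviations on either side of the mean by intervals of length of order $1/k$. The density varies by a bounded factor on each. The remaining range has probability at most $2e^{-2k^2}$, and $f'$ is bounded. Summing (\ref{markov}) and averaging over the other couplings gives $[(f')^2]\le C(k^6[f^2]+e^{-k})$ for every $k$. \eop

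For a finite set $R$ of sites, we say that $G$ {\it lies outside $R$\/} if the box contains $R$ and $G$ is a nonrandom function of the spins not in $R$, with $|G|\le1$. No constant below depends on $G$.

\section{Zero-field properties}

\subsection{Scalar chirality}

\begin{theorem}
Let $\vec h=0$, and let $F\ne0$ and $F'$ be polynomials, both odd or both even. In cases (I) and (II) there are $R,C,p$ such that, for every $G$ outside $R$,
\begin{equation}
[\av{F'G}^2]\le C\,\Phi_p([\av{FG}^2]).\label{main}
\end{equation}
In case (III), for each $\epsilon>0$ there are $R$ and $\delta>0$ such that $[\av{FG}^2]\le\delta$ implies $[\av{F'G}^2]\le\epsilon$ for every $G$ outside $R$.
\end{theorem}

\pf Call a polynomial $P$ {\it controlled\/} if the assertion holds with $F'=P$. Controlled polynomials form a vector space ${\cal C}$ containing $F$. By (\ref{der}) and Lemma 1(b), ${\cal A}{\cal C}\subset{\cal C}$. Let ${\cal M}$ be the space of polynomials $P$ with the parity of $F$ such that ${\cal E}P\subset{\cal C}$. We show in three steps that $F'\in{\cal M}$.

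\medskip\noindent{\it Step 1: ${\cal M}\neq\{0\}$.\/} In case (I), ${\cal A}={\cal E}$, so $F\in{\cal M}$.

In case (II), ${\cal A}$ contains the entries of $M=X_{ij}+X_{ji}$ and $t=t_{ij}=\frac12{\rm tr}\,M$ on each bond. Put $q_i^u=(\vec u\cdot\vec S_i)^2$ for a constant vector $\vec u$. Direct multiplication gives
\begin{eqnarray}
\vec S_j=(M-t)\vec S_i,\qquad Q_i+Q_j=M^2-tM,\label{alg1}\\
q_i^uq_j^v+q_j^uq_i^v=(\vec u\cdot M\vec v)^2-{\textstyle\frac12}(\vec u\cdot M\vec u)(\vec v\cdot M\vec v).\label{alg2}
\end{eqnarray}
Fix a site $0$ with two neighbors $1,2$. By the first identity every spin component is an ${\cal A}$-linear combination of those of $\vec S_0$. So ${\cal E}$ is generated by ${\cal A}$ and the $q_0^u$. By the second, $s_j^u=q_0^u+q_j^u\in{\cal A}$ for $j=1,2$. Then (\ref{alg2}) reads
\begin{equation}
s_j^vq_0^u+s_j^uq_0^v-2q_0^uq_0^v\in{\cal A},\label{alg3}
\end{equation}
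which shows that ${\cal E}={\cal A}+\sum_v{\cal A}q_0^v$.

Put $d^u=s_1^u-s_2^u=q_1^u-q_2^u\in{\cal A}$. Subtracting (\ref{alg3}) for $j=1,2$ gives $d^vq_0^u+d^uq_0^v\in{\cal A}$, and in particular $d^uq_0^u\in{\cal A}$. Hence
\[
(d^u)^2q_0^v=d^u(d^vq_0^u+d^uq_0^v)-d^v(d^uq_0^u)\in{\cal A}.
\]
Thus $(d^u)^2{\cal E}\subset{\cal A}$, and for $\vec u\ne0$ the nonzero polynomial $(d^u)^2F$ lies in ${\cal M}$.

In case (III), every even polynomial is a ratio of elements of ${\cal A}$. For the single-ion type this follows from $t_{ij}X_{ij}=Q_iQ_j$. For the Dzyaloshinskii--Moriya type, put $\vec k_{ij}=\vec S_i\times\vec S_j$. Then $\vec k_{01}\times\vec k_{02}=\chi\vec S_0$, so that $\chi^2Q_0$ and its trace $\chi^2$ have entries in ${\cal A}$. The other spins are reached through $\vec S_j=t_{ij}\vec S_i+\vec k_{ij}\times\vec S_i$.

Given $E\in{\cal E}$, we may therefore choose $0\ne b\in{\cal A}$ with $bE\in{\cal A}$ and $|b|\le1$. The polynomials $\{1-(1-b^2)^k\}EF$ are controlled, and they tend to $EF$ boundedly and almost everywhere. The Gibbs density of the spins involved is at most $e^{CY}$, with $Y$ formed from the adjacent couplings. So $[\av{(1-b^2)^k}]\to0$ uniformly in the box, and $EF$ is controlled. Thus $F\in{\cal M}$.

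\medskip\noindent{\it Step 2: ${\cal M}$ is invariant under every $L$.\/} Let $P\in{\cal M}$ and $E\in{\cal E}$. By (\ref{SD}),
\[
\av{L(EP)\,G}=-\beta\sum_mg_m\av{(La_m)EP\,G}.
\]
The sum is finite and each $(La_m)E$ is even. By Lemma 1(a), $L(EP)$ is controlled. So is $E\,LP=L(EP)-(LE)P$.

\medskip\noindent{\it Step 3.\/} The generators $L$ raise neither the degree nor the support of a polynomial. Hence ${\cal M}$ contains a nonzero finite-dimensional subspace invariant under all of them. Let $\{P_\alpha\}$ be a basis of it, orthonormal for the uniform measure. Each $L$ acts by an antisymmetric matrix, so $L\sum_\alpha P_\alpha^2=0$. Single-spin rotations act transitively on configurations, and thus $\sum_\alpha P_\alpha^2$ is a constant $Z>0$. Finally,
\[
F'=Z^{-1}\sum_\alpha(F'P_\alpha)P_\alpha\in{\cal M},
\]
because $F'P_\alpha$ is even. \eop

Taking $F'=G=1$ gives $[\av F^2]\ge c$ for every nonzero even $F$ in large boxes. In particular, the Edwards--Anderson parameter of the vector chirality is positive at all temperatures.

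Consider now a periodic hypercubic box of $N$ sites with translation-invariant disorder laws. With $F_x$ the translates of $F$, define
\[
C_F(x)=[\av{F_0F_x}^2],\qquad \chi_F=\sum_xC_F(x)=Nq_F^{(2)} .
\]
Here $q_F^{(2)}$ is the mean square of the two-replica overlap of $F$. The CG quantities correspond to $F=\chi$, and $C_{SG}(x)=\sum_{\mu\nu}[\av{S_0^\mu S_x^\nu}^2]$.

\begin{corollary}
Let $n=3$ and $\vec h=0$. In cases (I) and (II), for large $N$ and for $|x|$ above a fixed distance,
\begin{equation}
C_{CG}(x)\le C\Phi_p(C_{SG}(x)),\qquad q_{CG}^{(2)}\le C\Phi_p(q_{SG}^{(2)}),\label{cor}
\end{equation}
and the same holds with CG and SG interchanged. Moreover,
\begin{equation}
C^{-1}(\ln N)^{-p}\le\chi_{CG}/\chi_{SG}\le C(\ln N)^p .\label{ratio}
\end{equation}
In all three cases, $q_{CG}^{(2)}\to0$ as $N\to\infty$ if and only if $q_{SG}^{(2)}\to0$.
\end{corollary}

\pf Apply Theorem 1 at $0$ and then at $x$, with the observable at the other end as $G$. This gives the first inequality. Concavity then gives $q_{CG}^{(2)}\le C/N+C\Phi_p(q_{SG}^{(2)})$. The term $C/N$ can be absorbed, since $\chi_F\ge[\av{F^2}^2]\ge c$ for any nonzero odd $F$. The argument is symmetric in the two observables. Taking $k=\lceil\ln N\rceil$ in (\ref{Phi}) gives (\ref{ratio}). For case (III), note that $q_F^{(2)}\to0$ exactly when the fraction of $x$ with $C_F(x)>\delta$ tends to zero for each $\delta>0$. \eop

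Thus $T_{CG}=T_{SG}$ in all three cases. In cases (I) and (II) the two correlation lengths, defined by the exponential decay rates, are equal at every temperature. The exponents $\nu$ and $\eta$ and the order-parameter exponent then coincide whenever they exist. The same proof ties together the transverse and longitudinal spin components for any finite $D$.

\subsection{Vector chirality}

Since $[\av{\kappa_{ij}}^2]>0$ at all temperatures, a vector-CG transition must be sought in connected correlations. Let ${\cal F}$ be one of three families: the chiralities $\kappa_{ij}$ of all bonds, the energies $t_{ij}$ of all bonds, or the quadrupoles $(S_i^x)^2-(S_i^y)^2$ of all sites. Let ${\cal F}_R$ consist of the members supported in $R$.

\begin{theorem}
Assume (I) and $\vec h=0$. For each of these families and each even polynomial $F'$ there are $R,C,p$ such that, for every $G$ outside $R$,
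\begin{equation}
[\av{F';G}^2]\le C\,\Phi_p\Big(\sum_{F\in{\cal F}_R}[\av{F;G}^2]\Big).\label{conn}
\end{equation}
\end{theorem}

\pf Put $\omega(P)=\av{P;G}$. Write $f\approx f'$ if $[|f-f'|^2]$ obeys a bound of the form (\ref{conn}), and now call $P$ controlled if $\omega(P)\approx0$. We have
\[
\beta^{-1}\partial\omega(P)/\partial g_m=\omega(a_mP)-\av{a_m}\omega(P)-\av P\omega(a_m).
\]
By Lemma 1(b), for controlled $P$ and any $a\in{\cal V}$,
\begin{equation}
\omega(aP)\approx\av P\,\omega(a).\label{prod}
\end{equation}
In particular, $aP$ is controlled if $a$ is. It therefore suffices to control the entries of $X_{ij}$ on each bond, which lie in ${\cal V}$ and generate ${\cal E}$.

In case (I) every $La_m$ lies in ${\cal V}$. For controlled $P$, equations (\ref{SD}), (\ref{prod}) and Lemma 1(a) give
\begin{equation}
\omega(LP)=\beta\omega(PL{\cal H}_e)\approx\beta\av P\omega(L{\cal H}_e)=0,\label{rot}
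\end{equation}
the last equality being (\ref{SD}) with $P=1$. Thus $LP$ is controlled.

We also need an elementary bound. Given the other spins, the logarithm of the density of one spin has Lipschitz constant at most $CY$, where $Y$ is formed from the adjacent couplings. The density is then at most $CY^{n-1}$. With probability at least $1/2$ the spin is farther than $c/Y$ from any prescribed point and its antipode. With $z_j=S_j^x+{\rm i}S_j^y$, this gives
\begin{equation}
1-\av{Q_i}\ge cY^{-2},\qquad 1-|\av{\bar z_jz_k}|^2\ge cY^{-2}.\label{nondeg}
\end{equation}
The first inequality is one of quadratic forms, and the second is for $n=2$ and $j\ne k$.

{\it Quadrupoles.\/} Traceless symmetric tensors form an irreducible real representation of $SO(n)$, so (\ref{rot}) controls all entries of $Q_i$. Since $Q_iX_{ij}=X_{ij}$, (\ref{prod}) gives $(1-\av{Q_i})\,\omega(X_{ij})\approx0$. By (\ref{nondeg}) and Lemma 1(a), $\omega(X_{ij})\approx0$.

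{\it Chiralities or energies, $n=3$.\/} The nine entries of $X_{ij}$ form an irreducible representation of $SO(3)\times SO(3)$, so (\ref{rot}) controls all of them.

{\it Chiralities or energies, $n=2$.\/} The generator $L$ interchanges $\kappa_{ij}$ and $t_{ij}$ up to sign, so $\bar z_iz_j$ is controlled on every bond. Label a given bond so that $i$ has a further neighbor $k$. By (\ref{prod}), $\bar z_jz_k=(\bar z_jz_i)(\bar z_iz_k)$ is controlled. With $m=\av{\bar z_jz_k}$, (\ref{prod}) then gives
\[
\omega(z_iz_k)\approx m\,\omega(z_iz_j),\qquad\omega(z_iz_j)\approx\bar m\,\omega(z_iz_k).
\]
Hence $(1-|m|^2)\,\omega(z_iz_j)\approx0$, and $z_iz_j$ is controlled by (\ref{nondeg}) and Lemma 1(a). The real and imaginary parts of $\bar z_iz_j$ and $z_iz_j$ span the entries of $X_{ij}$. \eop

In the periodic box, define the connected glass susceptibility and the overlap of a family by
\[
\tilde\chi_{\cal F}=\frac1N\sum_{F,\hat F\in{\cal F}}[\av{F;\hat F}^2],\qquad q_{\cal F}=\frac1N\sum_{F\in{\cal F}}F^{(1)}F^{(2)} .
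\]
We say that ${\cal F}$ shows RSB if the mean thermal variance $[\av{q_{\cal F};q_{\cal F}}]$ does not tend to zero as $N\to\infty$.

\begin{corollary}
Assume (I) and $\vec h=0$. For any two of the three families,
\begin{equation}
\tilde\chi_{{\cal F}'}\le C(1+\tilde\chi_{\cal F})(\ln N)^p,\label{susc}
\end{equation}
and RSB of ${\cal F}'$ implies RSB of ${\cal F}$.
\end{corollary}

\pf Applying (\ref{conn}) at both ends and using concavity gives $\tilde\chi_{{\cal F}'}/N\le C/N+C\Phi_p(\tilde\chi_{\cal F}/N)$, and hence (\ref{susc}). Let $\Gamma$ be the thermal covariance matrix of a family and $\vec m$ its vector of means. The thermal variance of its overlap is $N^{-2}({\rm tr}\,\Gamma^2+2\vec m\cdot\Gamma\vec m)$. Since $0\le\vec m\cdot\Gamma\vec m\le CN({\rm tr}\,\Gamma^2)^{1/2}$, its mean lies between $v$ and $v+C\sqrt v$, where $v=\tilde\chi/N$. So RSB is absent exactly when $v\to0$. \eop

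The RSB vector-CG phase proposed in \cite{K11} must therefore have nontrivial bond-energy and quadrupolar overlap distributions as well.

\section{Finite-field properties}

\begin{theorem}
Assume (I), let $\vec h\ne0$ have any direction, and let ${\cal F}$ be the family of all spin components $S_i^\mu$. Then (\ref{conn}) holds for every polynomial $F'$, of either parity. Consequently, for the vector or the scalar chiralities as ${\cal F}'$, (\ref{susc}) holds and RSB of ${\cal F}'$ implies RSB of the spin overlap.
\end{theorem}

\pf We keep the notation of the proof of Theorem 2. Relation (\ref{prod}) is unchanged. For $L$ acting at $j$ we have $L{\cal H}=L{\cal H}_e-w$, where $w=L(\vec h\cdot\vec S_j)$ is linear in $\vec S_j$ and hence controlled. Equation (\ref{SD}) with $P=1$ gives $\omega(L{\cal H}_e)=\omega(w)\approx0$. For controlled $P$, (\ref{rot}) is replaced by
\begin{equation}
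\omega(LP+\beta wP)=\beta\omega(PL{\cal H}_e)\approx\beta\av P\omega(L{\cal H}_e)\approx0.\label{twist}
\end{equation}
Choose axis $1$ along $\vec h$, and take $L=S_j^1\partial/\partial S_j^\nu-S_j^\nu\partial/\partial S_j^1$ with $\nu\ne1$. Then $w=-|\vec h|S_j^\nu$. Let $i$ be a neighbor of $j$.

For $P=S_i^\mu$ we have $LP=0$, so (\ref{twist}) controls $S_i^\mu S_j^\nu$. Next take $P=S_i^\mu S_j^\nu$. This is a controlled element of ${\cal V}$, so $wP$ is controlled by (\ref{prod}). Then (\ref{twist}) controls $LP=S_i^\mu S_j^1$.

All entries of $X_{ij}$ are now controlled. By (\ref{prod}), multiplication by ${\cal E}$ preserves control. Starting from $1$ and the $S_i^\mu$ we obtain every polynomial. The consequences follow as in Corollary 2. \eop

For a longitudinal field, \cite{K11} places a vector-CG transition above a crossover at which the transverse SG order grows. Theorem 3 shows that the spin must already take part in the upper transition. If the connected chiral susceptibility diverges there as a power of the size, the connected SG susceptibility diverges with at least the same power.

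\section{Persistence of the decoupling under random magnetic anisotropy}

It remains to ask whether the vector chirality can order without the spin in zero field. We show that it can, in an {\it XY\/} model of type (I) on a decorated cubic lattice. Discrete order without spin order was proved for a nonrandom two-dimensional $O(2)$ model in \cite{BCK}. Here the anisotropy destroys the reflection symmetry and acts on the chirality as a random field.

Place a triangle of {\it XY\/} spins $\vec S_{x,m}$, $m\in{\mathbb Z}_3$, at each $x\in{\mathbb Z}^3$. On each positively oriented edge $e=(x,y)$ place six mediating triangles $w=(e,k,s)$, with $k\in{\mathbb Z}_3$ and $s=\pm1$. The three bonds inside every triangle are antiferromagnetic, of strength $J_0$. The mediator $w$ is attached by
\begin{equation}
-J\sum_{m\in{\mathbb Z}_3}(s\vec S_{x,m+k}+\vec S_{y,m})\cdot\vec S_{w,m},\qquad J>0.\label{gadget}
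\end{equation}
Every bond also carries a matrix $A_{ij}$ with four independent entries uniform on $(-\Delta,\Delta)$. Put $\kappa_x=\sum_m(\vec S_{x,m}\times\vec S_{x,m+1})^z$ and $\sigma_x={\rm sgn}\,\kappa_x$.

The ground states of an isolated triangle have angles $\phi_x+2\pi m\sigma_x/3$, and $|\kappa_x|$ takes on them its maximum $3\sqrt3/2$. For a cube $\Lambda\subset{\mathbb Z}^3$ containing $0$, the $\pm$ boundary condition freezes the triangles at $x\notin\Lambda$ in the ground state with $\phi_x=0$ and $\sigma_x=\pm1$.

\begin{theorem}
Let $\vec h=0$.

\noindent(a) If $\beta\Delta\le1/2592$, then for all $J_0$ and $J$, every sample and every boundary condition,
\[
|\av{S_i^\mu}|\le Ce^{-cr_i},\qquad|\av{S_i^\mu S_j^\nu}|\le Ce^{-c\min(r_i,|i-j|)},
\]
where $r_i$ is the distance from $i$ to the boundary.

\noindent(b) There are $J_0$, $0<T_1<T_2$ and $0<\Delta_0\le T_1/2592$ such that, for $T_1\le T\le T_2$, $0\le\Delta\le\Delta_0$ and every $\Lambda$,
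\[
[\av{\kappa_0}_+]\ge1,\qquad[\av{\kappa_0}_-]\le-1 .
\]
\end{theorem}

At high temperature the Gibbs state is unique, since the interactions are bounded. The model thus has a chiral transition above $T_2$, while the spin correlations decay exponentially for all $T\ge T_1$.

\medskip
\pf Write $S_x$ for the configuration of the triangle at $x$. Integrate out the mediators of $e$ against the normalized Boltzmann measure of isolated isotropic triangles. This gives an edge weight $W_e(S_x,S_y)$, which equals a nonrandom function $W$ when $\Delta=0$. Put $b=3\beta J$. Each edge involves $54$ bonds, $36$ of them from (\ref{gadget}), and $|\vec S\cdot A\vec S'|\le2\Delta$. Hence
\begin{equation}
|\ln W|\le12b,\qquad|\ln W_e-\ln W|\le\gamma\equiv108\beta\Delta\le1/24 .\label{Wb}
\end{equation}

(a) The function $W$ is invariant under $S_x\to-S_x$ alone, which merely interchanges $s=\pm1$. Each $W_e$ is invariant under the joint reversal of $S_x$ and $S_y$, and the internal energy of a triangle is even. Write $S_x=\tau_x\hat S_x$ with $\tau_x=\pm1$, and condition on all $\hat S_x$. The $\tau_x$ form a zero-field Ising model with couplings $|K_e|\le\gamma$.

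In the Fortuin--Kasteleyn representation for couplings of either sign \cite{Newman}, each satisfied edge is opened with probability $1-e^{-2|K_e|}\le2\gamma$. Any cluster not touching the boundary may be reversed without change of weight. By counting paths, the cluster of $x$ reaches distance $r$ with probability at most $(12\gamma)^r\le2^{-r}$. This proves the bounds for the triangles at the sites of ${\mathbb Z}^3$. The conditional mean of a mediator spin is odd under the joint reversal, hence is a bounded linear combination of $\tau_x$ and $\tau_y$. The bounds therefore hold for all spins.

\medskip
(b) {\it The edge weight.\/} For triangles in their ground states,
\[
\sum_m\vec S_{x,m+k}\cdot\vec S_{w,m}=3\delta_{\sigma_x\sigma_w}\cos(\phi_x-\phi_w+2\pi k\sigma_x/3).
\]
As $\beta J_0\to\infty$, the measure of an isolated triangle tends to the uniform measure on its ground states. So $W$ tends uniformly to a continuous $W_\infty$. For ground states $S_x,S_y$, with $\psi=\phi_x-\phi_y$ and $I_0$ the modified Bessel function,
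\begin{eqnarray*}
W_\infty=I_0(b)^6\le e^{6b}\qquad(\sigma_x\ne\sigma_y),\\
W_\infty=\prod_{l=0}^5\frac{1+I_0(2b\cos(\psi/2+\pi l/6))}2\qquad(\sigma_x=\sigma_y).
\end{eqnarray*}
The sum $\sum_l|\cos(\psi/2+\pi l/6)|$ is concave between the zeros of its terms, so its minimum is its value $2+\sqrt3$ at such a zero. Also $I_0(u)\ge ce^{|u|}(1+|u|)^{-1/2}$. For $b\ge1$ the second weight thus exceeds the first by a factor of at least $cb^{-3}e^{(2\sqrt3-2)b}$, whatever the angles.

Let ${\cal B}$ be the family of finite connected sets $\Omega\ni0$ with connected complement, and $\partial\Omega$ the edge boundary. At most $e^{c_0\ell}$ of them have $|\partial\Omega|=\ell$. Fix $K$ so large that $2\sum_{\ell\ge6}e^{-(K-3-c_0)\ell}\le1/20$. Choose an interval $b_0\le b\le2b_0$ on which the above factor exceeds $e^{K+1}$. This defines $T_1$ and $T_2$.

Let $\rho$ be the reflection $S^y\to-S^y$. By continuity there is an $O(2)$-invariant neighborhood $U$ of the ground states, with $|\kappa|\ge2$ on $U$, having the following property for all large $J_0$. If $S_x,S_y\in U$ and $\sigma_x\ne\sigma_y$, then applying $\rho$ to either triangle multiplies $W$ by at least $e^K$.

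Call a triangle outside $U$ {\it bad\/}. Given all other spins, a triangle is bad with probability at most $\delta$, where $\delta\to0$ as $J_0\to\infty$, because its other interactions stay bounded. Put $\theta=1/(K+48b_0)$, and fix $J_0$ so large that $\delta\le1/20$ and $4\delta^{\theta/6}\le e^{-K}$.

{\it The disorder.\/} We follow the method of Ding and Zhuang \cite{DZ}. For finite $\Omega\subset{\mathbb Z}^3$, let $A^\Omega$ be the sample obtained by $A_{ij}\to\rho A_{ij}\rho$ on the triangles at $x\in\Omega$ and on all bonds belonging to edges with both ends in $\Omega$. This only reverses off-diagonal entries, so it preserves the law. Let $\Xi_\Omega=\ln Z_+(A^\Omega)-\ln Z_+(A)$, with $Z_+$ the partition function.

The maps for $\Omega$ and $\Omega'$ differ on at most $C|\Omega\triangle\Omega'|$ entries. Conditionally on the other entries, $\Xi_\Omega-\Xi_{\Omega'}$ has mean zero, and changing one entry changes it by at most $4\beta\Delta$. The bounded-difference inequality gives
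\begin{equation}
{\rm Prob}(|\Xi_\Omega-\Xi_{\Omega'}|\ge\lambda)\le2\exp\Big(-\frac{\lambda^2}{\epsilon^2|\Omega\triangle\Omega'|}\Big),\qquad\epsilon=C\beta\Delta.\label{subg}
\end{equation}
We use the coarse-graining estimate of Fisher, Fr\"ohlich and Spencer \cite{FFS}, in the form used in section 3.2 of \cite{DZ}. It states that in three dimensions, for any process with $\Xi_\emptyset=0$ satisfying (\ref{subg}) with small $\epsilon$, the event
\begin{equation}
|\Xi_\Omega|\le|\partial\Omega|\quad\mbox{for all }\Omega\in{\cal B},\ \Omega\subset\Lambda\label{good}
\end{equation}
has probability at least $1-e^{-c/\epsilon^2}$. Choose $\Delta_0\le T_1/2592$ so that this is at least $19/20$.

{\it The contours.\/} Take a sample satisfying (\ref{good}). If $\sigma_0=-1$, filling the holes of the minus cluster of the origin gives $\Omega\in{\cal B}$. Each of its $\ell$ boundary edges has $\sigma=-1$ at the inner end and $\sigma=+1$ at the outer end. We bound the Gibbs probability of this event for fixed $\Omega$.

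Suppose that more than $\theta\ell$ boundary edges have a bad end. Then at least $\theta\ell/6$ of the at most $2\ell$ ends are bad, which has probability at most $4^\ell\delta^{\theta\ell/6}\le e^{-K\ell}$.

Otherwise, reflect the triangles in $\Omega$ and replace $A$ by $A^\Omega$. Only the weights of the boundary edges change. By (\ref{Wb}) the logarithm of the total weight increases by at least
\[
\{(1-\theta)K-48b_0\theta-2\gamma\}\ell\ge(K-2)\ell .
\]
The reflection preserves the integration measure. This part of the event therefore has probability at most $e^{-(K-2)\ell+\Xi_\Omega}\le e^{-(K-3)\ell}$.

Summing over $\Omega$, the Gibbs probability of $\sigma_0=-1$ is at most $1/20$. Allowing for the samples violating (\ref{good}) and for a bad triangle at $0$, we have $\kappa_0\ge2$ with joint probability at least $17/20$. Since $\kappa_0\ge-3$ always, $[\av{\kappa_0}_+]\ge25/20$. A global reflection gives the bound for the minus boundary condition. \eop

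No analogue of Theorem 4 exists for the scalar chirality. By Theorem 1 with $G=1$, if $[\av{S_i^x}^2]\to0$ along a sequence of growing boxes, then $[\av\chi^2]\to0$.

\section{Summary and discussion}

For generic random anisotropy, we have determined when chiral ordering without spin ordering is possible within the class (\ref{H}). It is excluded for the scalar chirality in zero field, and for both chiralities in any nonzero field. It is possible for the vector chirality in zero field. This proves the distinction between the two chiralities proposed in \cite{K11}, and adds quantitative relations between their correlation functions.

For the model of \cite{MP}, (\ref{ratio}) rules out a finite CG susceptibility at any temperature where the SG susceptibility diverges as a power of the size. The measured difference between $\eta_{CG}$ and $\eta_{SG}$ cannot be asymptotic, in agreement with the interpretation of \cite{BJ}. The bounds leave room for a long crossover, since each use of (\ref{der}) costs an inverse power of the anisotropy strength.

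The results have limits. The constants diverge as the anisotropy vanishes, so nothing follows for isotropic models. Discrete anisotropy distributions are not covered. The chiral phase of Theorem 4 is of random-field Ising type and occurs on a specially designed lattice. We have not proved that it involves RSB, nor that the nearest-neighbor {\it XY\/} SG has a chiral phase.

Two experimental implications may be noted for easy-plane SG magnets. In zero field, a vector-CG transition is also a glass transition of the quadrupoles and bond energies. These couple to strain, which suggests elastic measurements as a complement to the electric-polarization measurements proposed in \cite{K11}. In an applied field of any direction, the same transition must appear in the connected spin correlations, though its amplitude there may be small.

\end{document}
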